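\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\df}{d_{\mathrm{free}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Fixed Convolutional Codes Meeting the Costello Bound using a Transform Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costello showed in 1974 that binary time-varying convolutional codes of rate $R=b/c$ and memory $m$ can have free distance $(\delta_C(R)-o(1))cm$, where $\delta_C(R)=-R/\log_2(2^{1-R}-1)$. Whether fixed (time-invariant) codes can do the same is a long-standing question, answered earlier for long branch lengths and for the rates $2/c$, $c\geq4$. We prove that fixed codes meet the bound for every pair $(b,c)$ other than $(1,2)$ and $(1,3)$. This includes all the rates $(c-1)/c$ with $c\geq3$ and all the rates $1/c$ with $c\geq4$. The codes are obtained by choosing an instantaneous code over an extension field and lifting it to an encoder with delays. In the resulting ensemble, the main obstacle is the set of words that vanish at many frequencies, and we bound the number of such words of low weight. For the two remaining pairs we do not reach the Costello bound. We obtain the constants $0.29$ and $0.40$ in place of $0.393$ and $0.434$.
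\end{abstract}

\section{Introduction}
\label{sec1}
The free distance of a convolutional code governs its error probability on a good channel. Its basic existence bound is due to Costello \cite{Cos}. There are binary encoders with $b$ inputs, $c$ outputs and memory $m$ for which
\begin{equation}
\label{costello}
\df\geq(\delta_C(R)-o(1))\,cm,\qquad \delta_C(R)=\frac{R}{-\log_2(2^{1-R}-1)},\qquad R=\frac bc,
\end{equation}
as $m\to\infty$. The proof draws new encoder taps at every time instant, so that all the bits of a codeword are independent. It therefore produces time-varying codes. A fixed encoder has only $bc(m+1)$ taps, and the bits of a long codeword are strongly dependent.

Weaker bounds for fixed codes were given by Neumann \cite{Neu} and in \cite{Cos}; see \cite{JoZ} for background. The closest earlier results are those of Zigangirov and Massey \cite{ZiM} and of Chepyzhov, Smeets and Zigangirov \cite{CSZ}. As summarized in \cite{CSZ}, the former established (\ref{costello}) for fixed codes with long branch length and for the rates $2/c$, $c\geq5$. The latter added the rate $2/4$. Here a rate is always understood as a pair $(b,c)$, since a fixed code of rate $2/4$ is in general a time-varying code of rate $1/2$. We know of no earlier proof for arbitrary short branches, such as the rate $2/3$, or for any rate $1/c$.

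A similar contrast between fixed and time-varying coefficients occurs in network coding. Bavirisetti, Ganesan, Prasad and Rajan \cite{BGPR} evaluate the transfer matrix of a network with delays at the frequencies of a finite-field Fourier transform. This replaces the network by instantaneous networks over an extension field, in which a delay is only a rescaling. They use this to align interference with time-invariant coefficients, where delay-free networks need time-varying ones. The obstruction in their method is the set of frequencies at which a certain polynomial vanishes.

Our construction of encoders resembles this, but runs in the opposite direction. We choose the instantaneous code first and then construct a fixed encoder whose transform it is. Vanishing frequencies are again the main obstruction. In \cite{BGPR} they are avoided by a choice of transform length. Here they depend on the codeword and have to be counted. The counting also uses older tools: minimal polynomial bases \cite{For}, the classification of words by their divisors as for quasi-cyclic codes \cite{Kas}, averaging over information sets as in \cite{BaM}, and the classical device of looking at both ends of a long codeword.

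We prove the following.
\begin{itemize}
\item Lifting gives an ensemble of fixed codes whose generator and parity-check matrices both have balanced degrees (Theorem \ref{thm-lift}).
\item Fixed codes meet the Costello bound for all $2\leq b<c$ (Theorem \ref{thm-b2}).
\item Fixed codes meet the Costello bound for $b=1$ and all $c\geq4$ (Theorem \ref{thm-b1}).
\item For the rates $1/2$ and $1/3$, the same method gives smaller constants (Proposition \ref{prop-rest}).
\end{itemize}
Table \ref{tab} places these results beside the earlier ones.

\begin{table}[h]
\centering
\caption{Status of the Costello bound for fixed binary codes}
\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Rate & Earlier work & This paper\\
\hline
$2/c$, $c\geq4$ & Attained \cite{ZiM,CSZ} & Attained\\
\hline
Other $b/c$ with $b\geq2$ & Attained for long branches \cite{ZiM} & Attained for all $(b,c)$\\
\hline
$1/c$, $c\geq4$ & No proof known to us & Attained\\
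\hline
$1/3$ ($\delta_C\approx0.434$) & No proof known to us & Constant $0.40$\\
\hline
$1/2$ ($\delta_C\approx0.393$) & No proof known to us & Constant $0.29$\\
\hline
\end{tabular}
\end{table}

Section \ref{sec2} sets up the model, and Section \ref{sec3} constructs the ensemble. Encoders with several inputs are treated in Section \ref{sec4}, and those with one input in Section \ref{sec5}. Section \ref{sec6} discusses the two remaining rates, and Section \ref{sec7} lists open questions. All proofs are in the appendices.

{\em Notations:} We write $\F=\F_2$. Logarithms are to base two, $h$ is the binary entropy function, and $(a)_+=\max(a,0)$. The components of $v\in\F[D]^c$ are called its {\em streams}. The degree of a vector or matrix is the largest degree of an entry, and $\wt(v)$ is the number of nonzero coefficients of $v$. The integers $b$ and $c$ are fixed, and the terms $O(1)$ and $o(N)$ depend only on them.

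\section{System Model}
\label{sec2}
A submodule $M\subset\F[D]^c$ is {\em saturated} if $fy\in M$ and $f\neq0$ imply $y\in M$. Equivalently, $M$ is a direct summand. Its dual $M^\perp$ consists of the polynomial vectors orthogonal to $M$.

\begin{definition}
A {\em fixed convolutional code} of rate $b/c$ is a saturated submodule $C\subset\F[D]^c$ of rank $b$. A matrix $G$ whose rows form a basis of $C$ is a {\em basic encoder}, and $\deg G$ is its {\em memory}. The free distance $\df(C)$ is the least weight of a nonzero element of $C$.
\end{definition}

A basic encoder is non-catastrophic. A {\em parity-check matrix} is a $(c-b)\times c$ polynomial matrix $H$ of full rank with $GH^T=0$. It determines the code, since $C=\{v:vH^T=0\}$.

Dividing a codeword by a power of $D$ preserves its weight, so we may always assume that $v(0)\neq0$. The {\em length} of $v$ is $\ell=\deg v+1$. We write
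\begin{equation}
\label{factor}
v=fv',\qquad f=\gcd(v_1,\ldots,v_c),\qquad n=\deg v'+1.
\end{equation}
The roots of $f$ are the frequencies at which $v$ vanishes. The vector $v'$ is {\em primitive}, meaning that its streams have no common factor. A code contains $v$ iff it contains $v'$.

\begin{lemma}[\cite{For}]
\label{lem-forney}
Every submodule $M\subset\F[D]^c$ has a {\em reduced} basis $y_1,\ldots,y_r$, i.e., one with $\deg\sum_ia_iy_i=\max_i(\deg a_i+\deg y_i)$ for all polynomials $a_i$. The number $\deg M=\sum_i\deg y_i$ does not depend on the reduced basis. If $r=c$, it equals the degree of the determinant of the basis. If $M$ is saturated, then $M^\perp$ is saturated of rank $c-r$ and $\deg M^\perp=\deg M$.
\end{lemma}

Throughout, we put
\[
x=1-R,\qquad z=2^x-1,\qquad \kappa=\log(1/z),\qquad \varphi(\lambda)=\log(1+z^\lambda).
\]
Thus $\delta_C(R)=R/\kappa$, $\varphi(1)=x$ and $cx=c-b$.

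\begin{lemma}
\label{lem-basic}
\begin{enumerate}
\item For $0<y<1$ and $\lambda\geq1$, $\log(1+y^\lambda)\leq(\log(1+y))^\lambda$. In particular, $\varphi(\lambda)\leq x^\lambda$.
\item For $\lambda>0$ and $0\leq p\leq1$, $h(p)\leq\lambda\kappa p+\varphi(\lambda)$. At most $2^{\lambda\kappa W+j\varphi(\lambda)}$ binary vectors of length $j$ have weight at most $W$.
\item A nonzero binary polynomial of degree at most $j$ has at most $2^{o(j)}$ divisors.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-basic}.
\end{IEEEproof}

\section{Transform Construction of Fixed Encoders}
\label{sec3}
Let $N$ be large, and let $\alpha$ generate $\F_{2^N}$ over $\F$. Substituting $D=\alpha$ turns a fixed code $C$ into an instantaneous code $C(\alpha)\subset\F_{2^N}^c$. This resembles the evaluation map of \cite{BGPR}, restricted to one class of conjugate frequencies. The next theorem shows that at least half of the systematic instantaneous codes arise in this way from encoders of memory about $xN$. Define
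\[
\mu_G=\lfloor xN\rfloor+2c,\qquad \mu_H=\lfloor RN\rfloor+2,\qquad L=\mu_G+\mu_H+1=N+O(1).
\]

\begin{theorem}
\label{thm-lift}
There is a family $\cF_N$ of at least $2^{b(c-b)N-1}$ distinct fixed codes of rate $b/c$ such that every $C\in\cF_N$ has the following properties.
\begin{enumerate}
\item It has a basic encoder of memory at most $\mu_G$.
\item It has a parity-check matrix of degree at most $\mu_H$.
\item Each of its nonzero codewords has degree greater than $xN-2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-lift}.
\end{IEEEproof}

These three properties together control how often a given word is a codeword.

\begin{lemma}
\label{lem-prob}
Let $v\neq0$, and let $n$ be as in (\ref{factor}). The fraction of codes in $\cF_N$ that contain $v$ is at most
\[
2^{-(c-b)\min\{RN+n,\;2N\}+O(1)}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-prob}.
\end{IEEEproof}

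\begin{remark}
For time-varying codes of memory $xN$, the corresponding exponent is $(c-b)(RN+\ell)$. Lemma \ref{lem-prob} differs from this in two ways. The frequencies at which $v$ vanishes shorten $\ell$ to $n$, and the exponent is capped at $2(c-b)N$. The cap will be harmless because $\varphi(2)\leq x^2$.
\end{remark}

\section{Free Distance of Encoders with at Least Two Inputs}
\label{sec4}
Fix $\epsilon>0$ and let $w$ be an integer with
\begin{equation}
\label{wcond}
\kappa w\leq(1-\epsilon)\,bxN.
\end{equation}
Call a word $v$ {\em light} if $v(0)\neq0$ and $\wt(v)\leq w$. We shall show that almost no code in $\cF_N$ contains a light word. Light words fall into three cases.

\textbf{Case 1:} $\ell\geq2L$.

\textbf{Case 2:} $\ell<2L$ and $RN+n\geq2N$.

\textbf{Case 3:} $\ell<2L$ and $RN+n<2N$.

The next two lemmas hold for all $1\leq b<c$.

\begin{lemma}
\label{lem-long}
The fraction of codes in $\cF_N$ that contain a light word of Case 1 or Case 2 is at most $2^{-\epsilon bxN+O(1)}$.
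\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-long}.
\end{IEEEproof}

For Case 3 we count primitive parts rather than words. For $n\leq\ell<2L$, let $\cP(n,\ell)$ be the set of primitive vectors of length $n$ that lie in some code of $\cF_N$ and have a light multiple of length $\ell$. By Theorem \ref{thm-lift}, this set is empty unless $n>xN-1$. Since $(c-b)RN=bxN$, Lemma \ref{lem-prob} bounds the fraction of codes lost in Case 3 by
\[
2^{O(1)}\sum_{n,\ell}|\cP(n,\ell)|\,2^{-bxN-(c-b)n}.
\]
The sum has $O(N^2)$ terms. Hence, if there is an $\eta>0$ such that
\begin{equation}
\label{goal}
\log|\cP(n,\ell)|\leq bxN+(c-b)n-\eta N\qquad\text{for all }n\leq\ell<2L
\end{equation}
for all large $N$, then all but an exponentially small fraction of $\cF_N$ has $\df>w$.

A single nonzero stream of $v$ determines $f$ up to few choices. Once $f$ is known, each other stream can be recovered from either of its ends. Averaging these descriptions gives the following bound.

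\begin{lemma}
\label{lem-entropy}
Let $\cP_j(n,\ell)$ consist of the members of $\cP(n,\ell)$ with exactly $j$ nonzero streams. For every $\lambda>0$,
\begin{align}
\log|\cP_j(n,\ell)|\leq{}&\lambda\kappa w+j(2n-\ell)_+\,\varphi(\lambda)+(j+1)\min\{n,\ell-n\}\,\varphi\!\left(\tfrac{2j\lambda}{j+1}\right)\nonumber\\
&+(\ell-2n)_+\,\varphi(j\lambda)+o(N).\label{entropy}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-entropy}.
\end{IEEEproof}

\begin{theorem}
\label{thm-b2}
Let $2\leq b<c$ and $\epsilon>0$. For every sufficiently large $m$, there is a fixed binary convolutional code of rate $b/c$ with a basic encoder of memory at most $m$ and
\[
\df\geq(1-\epsilon)\,\delta_C(b/c)\,cm.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-b2}.
\end{IEEEproof}

\section{Free Distance of Encoders with One Input}
\label{sec5}
When $b=1$, the primitive part of every nonzero codeword is the generator itself. Thus $n=xN+O(1)$, and $f$ is the input sequence. Lemma \ref{lem-entropy} is too weak for short inputs. We handle them by passing to the dual of the space of multiples of $f$. This dual consists of the sequences built from the frequencies at which $f$ vanishes. As in \cite{BGPR}, a delay acts on these frequencies by an invertible rescaling, so every window of $\deg f$ consecutive symbols is an information set.

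\begin{lemma}
\label{lem-short}
If $b=1$, $c\geq3$ and $\ell\leq2n$, then $\log|\cP(n,\ell)|\leq\kappa w+(c-1)n+o(N)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-short}.
\end{IEEEproof}

\begin{theorem}
\label{thm-b1}
The conclusion of Theorem \ref{thm-b2} also holds for $b=1$ and every $c\geq4$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app-b1}.
\end{IEEEproof}

\section{Discussion on the Rates $1/2$ and $1/3$}
\label{sec6}
For these two rates, Cases 1 and 2 are still settled by Lemma \ref{lem-long}. What is missing is the estimate (\ref{goal}) for inputs whose length is comparable to the memory. Our bounds give the following weaker result.

\begin{proposition}
\label{prop-rest}
For every sufficiently large $m$, there are fixed binary codes with basic encoders of memory at most $m$ that have rate $1/2$ and $\df\geq0.29\cdot2m$, and that have rate $1/3$ and $\df\geq0.40\cdot3m$.
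\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app-b1}.
\end{IEEEproof}

\begin{remark}
Theorem \ref{thm-b2} covers the pairs $(2,4)$ and $(2,6)$. Every rational rate in $(0,1)$ is therefore attained by fixed codes meeting the Costello bound, and with the shortest possible branches unless the rate is $1/2$ or $1/3$.
\end{remark}

\section{Conclusion}
\label{sec7}
Lifting instantaneous codes from an extension field gave an ensemble of fixed convolutional codes in which almost every code meets the Costello bound, for all pairs $(b,c)$ except two. The following questions are left open.
\begin{enumerate}
\item Do fixed codes of rates $1/2$ and $1/3$ meet the bound? It would suffice to prove (\ref{goal}) for these rates.
\item Do fixed codes attain the error exponents of time-varying codes? Near capacity this involves much longer error events than those counted here.
\item Can such codes be constructed explicitly? Our argument only proves existence.
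\end{enumerate}

\appendices
\section{Proof of Lemma \ref{lem-basic}}
\label{app-basic}
1) Let $g(t)=\ln(1+e^t)$ and $y=e^t$. Then $g'=y/(1+y)$ and $g''=y/(1+y)^2$. Since $\ln(1+y)\leq y$, we have $gg''\leq(g')^2$. So $F(t)=\ln\log(1+e^t)$ is concave, and $F(0)=0$. For $\lambda\geq1$ this gives $F(\lambda t)\leq\lambda F(t)$, which is the claim.

2) The first inequality is Gibbs' inequality against the distribution $(1,z^\lambda)/(1+z^\lambda)$. The second follows from $\sum_{y\in\F^j}z^{\lambda\wt(y)}=(1+z^\lambda)^j$.

3) There are at most $2\sqrt j$ irreducible polynomials of degree at most $\frac12\log j$, and each occurs with multiplicity at most $j$. There are at most $2j/\log j$ other irreducible factors, counted with multiplicity. So the number of divisors is at most $(j+1)^{2\sqrt j}\,2^{2j/\log j}$.

\section{Proof of Theorem \ref{thm-lift}}
\label{app-lift}
Let $\Phi$ be the minimal polynomial of $\alpha$. For a $b\times(c-b)$ matrix $P$ over $\F_{2^N}$, let $C_P$ be the row space of $[I_b~~P]$, and put
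\[
\Lambda_P=\{v\in\F[D]^c: v(\alpha)\in C_P\}.
\]
Choose $P$ uniformly. A nonzero $v$ of degree less than $N$ has $v(\alpha)\neq0$, so it lies in $\Lambda_P$ with probability at most $2^{-(c-b)N}$. At most $2^{c(xN-1)}=2^{(c-b)N-c}$ vectors have degree at most $xN-2$. Hence, for at least half of all $P$, every nonzero element of $\Lambda_P$ has degree greater than $xN-2$. Fix such a $P$.

Let the rows of $B$ form a reduced basis of $\Lambda_P$, with degrees $d_1,\ldots,d_c$. Since $\F[D]^c/\Lambda_P\cong(\F[D]/\Phi)^{c-b}$, we have $\det B=\Phi^{c-b}$ and $\sum_id_i=cxN$. Therefore
\[
xN-2<d_i<xN+2(c-1).
\]
The rows of $B(\alpha)$ span $C_P$. Let $G$ consist of $b$ rows of $B$ whose values at $\alpha$ form a basis of $C_P$. Then $G$ has rank $b$ modulo $\Phi$. It also has rank $b$ modulo every other irreducible polynomial, because $B$ is invertible modulo such a polynomial. So the row module $C$ of $G$ is saturated. Properties 1 and 3 hold, the latter because $C\subset\Lambda_P$. Since $C(\alpha)=C_P$, different matrices $P$ give different codes.

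As $\Phi\,\F[D]^c\subset\Lambda_P$, the matrix $X=\Phi B^{-1}$ is polynomial. By Cramer's rule, its $i$th column has degree at most
\[
N+\sum_{j\neq i}d_j-\sum_jd_j=N-d_i<RN+2.
\]
Since $BX=\Phi I_c$, the $c-b$ columns of $X$ indexed by the rows not in $G$ are independent and orthogonal to $G$. They form a parity-check matrix with Property 2.

\section{Proof of Lemma \ref{lem-prob}}
\label{app-prob}
We may assume that some $C\in\cF_N$ contains $v$. Write $\mu=\mu_H$. Let $\rho$ be the rank over $\F$ of the map $y\mapsto yv^T$ on the vectors $y\in\F[D]^c$ of degree at most $\mu$. A code in $\cF_N$ that contains $v$ is determined by a parity-check matrix whose $c-b$ rows lie in the kernel of this map. The number of such matrices is at most
\[
2^{(c-b)(c(\mu+1)-\rho)}=2^{b(c-b)N-(c-b)\rho+O(1)}.
\]
It therefore suffices to show that $\rho\geq\min\{RN+n,2N\}$.

Let $K$ be the dual of the saturated module generated by $v'$. Take a reduced basis of $K$, with degrees $e_1,\ldots,e_{c-1}$. By Lemma \ref{lem-forney}, $\sum_ie_i=n-1$. The kernel above has dimension $\sum_i(\mu+1-e_i)_+$, and so
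\begin{equation}
\label{rank}
\rho=\mu+1+\sum_{i=1}^{c-1}\min\{e_i,\mu+1\}.
\end{equation}
If all $e_i\leq\mu$, then $\rho=\mu+n\geq RN+n$.

Otherwise, exactly $a-1$ of the $e_i$ exceed $\mu$, for some $a\geq2$. Let $K_0$ be spanned by the other basis vectors. It is a direct summand of $K$, hence saturated, and it has rank $c-a$. Put $E=K_0^\perp$. Then $E$ has rank $a$ and $\deg E=\sum_{e_i\leq\mu}e_i$, so (\ref{rank}) reads
\[
\rho=a(\mu+1)+\deg E.
\]
The rows of the parity-check matrix of $C$ lie in $K$ and have degree at most $\mu$. Because the basis is reduced, they lie in $K_0$. Hence $E\subset C$. By Property 3, each vector in a reduced basis of $E$ has degree greater than $xN-2$. Since $\mu+1>RN+2$, we obtain $\rho\geq aN\geq2N$.

\section{Proof of Lemma \ref{lem-long}}
\label{app-long}
By (\ref{wcond}) and $\varphi(2)\leq x^2$,
\begin{equation}
\label{two}
\kappa w+cL\varphi(2)\leq(1-\epsilon)bxN+(c-b)xN+O(1)=(c-b)N-\epsilon bxN+O(1).
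\end{equation}

{\em Case 2:} By Lemma \ref{lem-basic} with $\lambda=2$, the number of light words of length less than $2L$ is at most $2^{2\kappa w+2cL\varphi(2)}$. By Lemma \ref{lem-prob}, each word of Case 2 lies in a fraction at most $2^{-2(c-b)N+O(1)}$ of the codes. By (\ref{two}), the product is at most $2^{-2\epsilon bxN+O(1)}$.

{\em Case 1:} Either the first $L$ or the last $L$ time instants of $v$ carry weight at most $w/2$. Suppose it is the first. There are at most $2^{\kappa w+cL\varphi(2)}$ choices for $y=v\bmod D^L$, and $y(0)\neq0$.

Let $A=\F[D]/(D^L)$. A code in $\cF_N$ is determined by its image in $A^c$. Indeed, if $C_1$ and $C_2$ have the same image, then $G_1H_2^T\equiv0\pmod{D^L}$. This matrix has degree less than $L$, so it vanishes and $C_1=C_2$.

The image of a code is a free direct summand of $A^c$ of rank $b$. The summands that contain $y$ correspond to summands of rank $b-1$ of $A^c/Ay\cong A^{c-1}$. Since $A$ is a local ring, each of these has a basis that is systematic on some $b-1$ coordinates. There are thus at most $2^c|A|^{(b-1)(c-b)}$ of them. So a given $y$ occurs in a fraction at most $2^{-(c-b)N+O(1)}$ of $\cF_N$. By (\ref{two}), the total fraction is at most $2^{-\epsilon bxN+O(1)}$.

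If the last $L$ instants carry weight at most $w/2$, reverse time. The reversed code is the saturation of the row module of $D^{\mu_G}G(1/D)$, and it has the parity-check matrix $D^{\mu_H}H(1/D)$. It determines $C$ and contains $D^{\ell-1}v(1/D)$. These two matrices obey the same degree bounds as $G$ and $H$, so the same count applies.

\section{Proof of Lemma \ref{lem-entropy}}
\label{app-entropy}
At the cost of a factor $2^c$, fix the set $J$ of nonzero streams, $|J|=j$. Choose one light multiple of length $\ell$ for each primitive vector being counted, and let $v=fv'$ be uniform over the chosen words. Different primitive vectors give different words, so we must bound the entropy of $v$. Let $p_{it}$ be the probability that the coefficient of $D^t$ in $v_i$ is $1$. Then $\sum_{i,t}p_{it}\leq w$.

Fix $i\in J$. Given $v_i$, there are $2^{o(N)}$ choices for its divisor $f$. We have $f(0)=1$, $\deg f=\ell-n$ and $\deg v'_k<n$. Given $f$, the stream $v_k=fv'_k$ is therefore determined by its first $n$ coefficients, and also by its last $n$ coefficients. So $v$ is determined, up to $2^{o(N)}$ choices, by $v_i$ and the first $n$ coefficients of the other streams in $J$. The same holds with the last $n$ coefficients.

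Apply subadditivity of entropy to each of these $2j$ descriptions, and average. The entropy of $v$ is then at most $\sum_{i\in J}\sum_{t<\ell}\gamma_th(p_{it})+o(N)$, where
\[
\gamma_t=\frac1j+\frac{j-1}{2j}\left(\mathbf 1[t<n]+\mathbf 1[t\geq\ell-n]\right).
\]
The values $1$, $\frac{j+1}{2j}$ and $\frac1j$ occur for $(2n-\ell)_+$, $2\min\{n,\ell-n\}$ and $(\ell-2n)_+$ values of $t$, respectively. By Lemma \ref{lem-basic}, $\gamma h(p)\leq\lambda\kappa p+\gamma\varphi(\lambda/\gamma)$. Summing over $i$ and $t$ gives (\ref{entropy}).

\section{Proof of Theorem \ref{thm-b2}}
\label{app-b2}
We show that
\begin{equation}
\label{claim}
\log|\cP(n,\ell)|\leq\kappa w+cxn+o(N).
\end{equation}
Together with (\ref{wcond}), this implies (\ref{goal}).

{\em Step 1: $R>1/2$ and $\ell\geq4n$.} The first $2n$ or the last $2n$ time instants of $v$ carry weight at most $w/2$. The first $2n$ instants determine $v'$. Indeed, suppose that $fv'\equiv gy'\pmod{D^{2n}}$, where $y'$ is also primitive of length $n$ and $f(0)=g(0)=1$. Then each $v'_iy'_k-v'_ky'_i$ is divisible by $D^{2n}$ and has smaller degree, so it vanishes. Proportional primitive binary vectors are equal, so $v'=y'$. By time reversal, the last $2n$ instants also determine $v'$. Hence
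\[
|\cP(n,\ell)|\leq2\cdot2^{\kappa w+2cn\varphi(2)}\leq2^{\kappa w+cxn+1},
\]
since $2\varphi(2)\leq2x^2\leq x$.

{\em Step 2: all other parameters.} Put $\nu=\min\{x,R\}$. We have
\begin{equation}
\label{middle}
(\ell-2n)_+\leq2n\nu/x+O(1).
\end{equation}
For $R>1/2$ this follows from $\ell<4n$. For $R\leq1/2$ it follows from $\ell<2L$ and $n>xN-1$.

A primitive vector with one nonzero stream has degree zero, which Property 3 excludes for large $N$. So we apply Lemma \ref{lem-entropy} with $2\leq j\leq c$ and $\lambda=1$. By Lemma \ref{lem-basic} and Bernoulli's inequality,
\[
(j+1)\,\varphi\!\left(\tfrac{2j}{j+1}\right)\leq(j+1)\,x\,(1-R)^{\frac{j-1}{j+1}}\leq x\left(j+1-(j-1)R\right).
\]
Also $\varphi(j)\leq x^j$. Define
\[
B_j=j+1-(j-1)R+2\nu x^{j-2}.
\]
We check that $B_j\leq c$.
\begin{itemize}
\item If $3\leq j<c$, then $B_j\leq j+1-(j-3)R\leq c$.
\item If $j=2$ and $c\geq4$, then $B_2\leq3+R\leq c$. If $j=2$ and $c=3$, then $R=2/3$ and $B_2=3$.
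\item If $j=c$, then $B_c\leq c+1-b+R+2\nu x$. For $R\leq1/2$ we have $R+2Rx\leq1$. For $R\geq1/2$ we have $R+2x^2\leq1$. Thus $B_c\leq c+2-b\leq c$.
\end{itemize}
If $\ell\geq2n$, then by (\ref{middle}) the terms of (\ref{entropy}) involving $\varphi$ sum to at most $xnB_j+O(1)\leq cxn+O(1)$. If $\ell\leq2n$, they sum to at most $jx(2n-\ell)+xB_j(\ell-n)\leq cxn$. Summing over $j$ proves (\ref{claim}).

{\em Step 3: choice of $N$.} Given $m$, take the largest $N$ with $\mu_G\leq m$, so that $xN=m-O(1)$. Take the largest $w$ allowed by (\ref{wcond}). For large $m$, some code in $\cF_N$ has
\[
\df\geq w+1\geq(1-\epsilon)\frac{bxN}{\kappa}=(1-\epsilon)\,\delta_C(R)\,c\,(m-O(1)).
\]
Since $\epsilon>0$ is arbitrary, the theorem follows.

\section{Proof of Lemma \ref{lem-short}}
\label{app-short}
Put $k=\ell-n$, so that $\ell\geq2k$. Put $\theta=(1-z)/(1+z)=2^R-1$. Let $f$ range over the polynomials of degree $k$ with $f(0)=1$, and let $U_f\subset\F^\ell$ be the space of multiples of $f$ of degree less than $\ell$. Every word being counted lies in $U_f^c$ for some $f$. Hence
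\[
|\cP(n,\ell)|\leq z^{-w}\sum_f\Big(\sum_{y\in U_f}z^{\wt(y)}\Big)^c.
\]
By the MacWilliams identity \cite{MaS}, the inner sum equals $2^{-k}(1+z)^\ell Z(f)$, where $Z(f)=\sum_{s\in U_f^\perp}\theta^{\wt(s)}$. Since $(1+z)^c=2^{c-1}$,
\begin{equation}
\label{mac}
|\cP(n,\ell)|\leq2^{\kappa w+(c-1)n-k}\sum_fZ(f)^c.
\end{equation}

The space $U_f^\perp$ consists of the first $\ell$ terms of the sequences that satisfy the linear recurrence with characteristic polynomial $f$. Each such sequence has a minimal polynomial $g$ dividing $f$. Let $Z_0(g)$ be the sum of $\theta^{\wt(s)}$, with the weight taken over the first $\ell$ terms, over the sequences with minimal polynomial $g$. Then $Z(f)=\sum_{g|f}Z_0(g)$. Let $r=\deg g$, and note that $2r\leq\ell$. We need two bounds.

First, the sequences satisfying the recurrence $g$ are $s_t=T(D^t\bmod g)$, where $T$ is a linear functional on $\F[D]/(g)$. Since $g(0)=1$, a delay is multiplication by a unit of this ring. So any $r$ consecutive terms take each value in $\F^r$ exactly once. Apply the Cauchy--Schwarz inequality to the first two windows of length $r$. With Lemma \ref{lem-basic}, this gives
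\[
Z_0(g)\leq(1+\theta^2)^r\leq2^{R^2r}.
\]

Second, two different sequences with minimal polynomials of degree $r$ differ within their first $2r$ terms, because their difference satisfies a recurrence of degree $2r$. Hence
\[
\sum_{\deg g=r}Z_0(g)\leq(1+\theta)^{2r}=2^{2Rr}.
\]

As $R=1/c$ and $c\geq3$, these two bounds give
\[
\sum_{\deg g=r}Z_0(g)^c\leq2^{((c-1)R^2+2R)r}=2^{(3c-1)r/c^2}\leq2^r.
\]
Each $f$ has $2^{o(N)}$ divisors, so $Z(f)^c\leq2^{o(N)}\sum_{g|f}Z_0(g)^c$. A polynomial of degree $r$ divides at most $2^{k-r}$ of the polynomials $f$. Therefore
\[
\sum_fZ(f)^c\leq2^{o(N)}\sum_{r=0}^k2^{k-r}\,2^r=2^{k+o(N)}.
\]
Substituting this in (\ref{mac}) proves the lemma.

\section{Proofs of Theorem \ref{thm-b1} and Proposition \ref{prop-rest}}
\label{app-b1}
Let $b=1$. Then $n=xN+O(1)$ whenever $\cP(n,\ell)$ is nonempty, so (\ref{goal}) asks for $\log|\cP(n,\ell)|\leq cn-\Omega(N)$. The vectors with a zero stream number at most $c\,2^{(c-1)n}$ and can be ignored. If $c\geq3$ and $\ell\leq2n$, the required bound follows from Lemma \ref{lem-short} and (\ref{wcond}).

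If $\ell\geq2n$, then $\ell-2n\leq2n/(c-1)+O(1)$ because $\ell<2L$. Lemma \ref{lem-entropy} with $j=c$ and $\lambda=2$ gives
\begin{equation}
\label{gamma}
\log|\cP_c(n,\ell)|\leq2\kappa w+\Gamma_cn+o(N),\qquad
\Gamma_c=(c+1)\,\varphi\!\left(\tfrac{4c}{c+1}\right)+\frac{2\varphi(2c)}{c-1}.
\end{equation}

{\em Theorem \ref{thm-b1}:} By (\ref{wcond}), $2\kappa w\leq2(1-\epsilon)n+O(1)$. So it suffices to show that $\Gamma_c\leq c-2$ for $c\geq4$.
\begin{itemize}
\item For $c=4$, we have $z=2^{3/4}-1$, $\varphi(16/5)<0.372$ and $\varphi(8)<0.066$. Thus $\Gamma_4<1.91$.
\item For $c=5,6,7$, the bound $\varphi(\lambda)\leq x^\lambda$ gives $\Gamma_5<2.91$, $\Gamma_6<3.80$ and $\Gamma_7<4.71$.
\item For $c\geq8$, use also $x\leq e^{-1/c}$ and $e^{-y}\leq1-y+y^2/2$. Then
\[
\Gamma_c\leq c-3+\frac8{c+1}+\frac{2e^{-2}}{c-1}<c-2.
\]
\end{itemize}
So (\ref{goal}) holds, and Step 3 of Appendix \ref{app-b2} completes the proof.

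{\em Proposition \ref{prop-rest}:} For $c=3$, take $w=\lfloor1.215\,xN\rfloor$. Here $\kappa<0.768$, so (\ref{wcond}) holds for some $\epsilon>0$. Also $\Gamma_3<1.124$. The right side of (\ref{gamma}) is at most $2.991n+o(N)$, which proves (\ref{goal}).

For $c=2$, take $w=\lfloor0.59\,xN\rfloor$. Here $\kappa<1.272$, so (\ref{wcond}) holds again, and $\Gamma_2<0.478$. For $\ell\geq2n$, the right side of (\ref{gamma}) is at most $1.979n+o(N)$. For $\ell\leq2n$, we use Lemma \ref{lem-entropy} with $\lambda=2$ in place of Lemma \ref{lem-short}. Its terms involving $\varphi$ sum to
\[
2(2n-\ell)\varphi(2)+3(\ell-n)\varphi(8/3)\leq0.457\,n,
\]
so the same bound holds, and (\ref{goal}) follows.

In both cases, choose $N$ as in Step 3 of Appendix \ref{app-b2}. Since $1.215>0.40\cdot3$ and $0.59>0.29\cdot2$, the proposition follows.

\end{document}
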